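\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\barrho}{\overline\rho}
\newcommand{\Rfl}{R^{\mathrm{fl}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
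\DeclareMathOperator{\Quot}{Quot}

\title{Flat deformation rings and uniqueness of finite flat models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field with $p>2$. We prove that the flat deformation ring of a mod $p$ representation of $G_K$ is $p$-torsion free if and only if the representation has a unique finite flat model. The same condition decides whether the ring is reduced, and whether it equals the scheme-theoretic image of Kisin's moduli of finite flat models. This answers a question of Pappas and Rapoport for every residual representation, in any dimension and with any ramification.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K/\Qp$ be a finite extension, and let $\barrho:G_K\to\GL_d(\F)$ be a representation over a finite field of characteristic $p$. Suppose that $\barrho$ is \emph{flat}, i.e., it is the generic fibre of a finite flat group scheme over $\cO_K$. Such a group scheme is called a \emph{model} of $\barrho$. One can deform $\barrho$ through flat representations over Artinian rings, or through Barsotti--Tate representations in characteristic $0$. When do the two deformation theories agree?

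To make this precise, let $\cO$ be the ring of integers of a $p$-adic field with residue field $\F$. Let $\Rfl$ be Ramakrishna's $\cO$-algebra classifying flat liftings of $\barrho$ \cite{Ram93}. Kisin \cite{Kis09} constructed a projective morphism $C\to\Spec\Rfl$ which parametrizes models of these liftings and is an isomorphism after inverting $p$. Let $\Spec R^K$ be its scheme-theoretic image. Pappas and Rapoport \cite[\S4.c]{PR09} asked whether the surjection $\Rfl\to R^K$ is an isomorphism. Our main result is the following.

\begin{thm}\label{main}
Suppose $p>2$. The following are equivalent.
\begin{enumerate}
\item $\barrho$ has a unique finite flat model.
\item $\Rfl$ is $p$-torsion free.
\item $\Rfl$ is reduced.
\item $\Rfl\to R^K$ is an isomorphism.
\item Every flat lifting of $\barrho$ to an Artinian ring is a specialization of a lifting $G_K\to\GL_d(B)$, with $B$ finite flat over $\cO$, which is the Tate module of a $p$-divisible group.
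\end{enumerate}
\end{thm}

Condition (1) is a finite condition on $\barrho$ alone. Here are some cases where it is easy to decide. Let $e$ be the ramification index of $K$, and $k$ its residue field.

\begin{corollary}\label{cases}
Suppose $p>2$.
\begin{enumerate}
\item If $e<p-1$, then $\Rfl$ is reduced and $p$-torsion free for every flat $\barrho$.
\item $\Rfl$ has nonzero nilpotents and nonzero $p$-torsion if $e\ge p-1$ and $\barrho$ is trivial, or if $e\ge2p-2$ and $\barrho$ is any semisimple flat representation.
\item $\Rfl$ is formally smooth over $\cO$ if and only if $\barrho$ has a unique model, and the cokernel of Frobenius on its Kisin module is free over $k[u]/u^e$. For every $K$ there is a $2$-dimensional $\barrho$ with this property.
\end{enumerate}
\end{corollary}

The proof works for Kisin modules of any height. Let $K_\infty$ be obtained by adjoining to $K$ a compatible system of $p$-power roots of a uniformizer, and let $G_\infty=G_{K_\infty}$. Kim \cite{Kim11} constructed deformation rings for $G_\infty$-representations of height $\le h$. The following is a short form of Theorem \ref{height}.

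\begin{thm}
Suppose $p>2$ and $h\ge1$. The height $\le h$ deformation ring of a mod $p$ representation of $G_\infty$ is $p$-torsion free if and only if the representation comes from a unique Kisin module of height $\le h$.
\end{thm}

We use framed rings throughout. When the unframed ring exists, the framed one is a power series ring over it, so the criterion applies to both. We do not treat $p=2$, or rings with fixed determinant.

\smallskip
\noindent\textbf{Remarks on earlier work.}
For $e<p-1$, models are unique by Raynaud \cite{Ray74}, and the equality $\Rfl=R^K$ is known (see \cite[\S4.c]{PR09}, \cite{Hel12}). Our proof of $(1)\Rightarrow(4)$ is the usual d\'evissage. For general $e$, Hellmann \cite{Hel12} proved that $C\to\Spec\Rfl$ is surjective, so that the $p$-torsion of $\Rfl$ is nilpotent. Other comparisons with crystalline deformation rings are made after inverting $p$ or removing the torsion \cite{Kis08,Kis09,Kim11}, as is the recent prismatic construction of Min \cite{Min26}. Theorem \ref{main} determines when this torsion is present. Its main point is the implication $(2)\Rightarrow(1)$: a second model always produces torsion, whatever the shape of $\barrho$.

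We also need the flatness of $C$, whose local model has no determinant condition. For the local model with a balanced determinant condition, flatness was conjectured in \cite{PR03} and proved by Muthiah, Weekes and Yacobi \cite{MWY21}. There the special fibre is reduced. Ours is not, and we give a separate argument.

\smallskip
\noindent\textbf{Strategy of the proof.}
The definition of a Kisin module makes sense with any distinguished polynomial in place of the Eisenstein polynomial. So we let the roots of the polynomial vary, as one does for Beilinson--Drinfeld Grassmannians. This puts $C\to\Spec\Rfl$ into a family $\cC\to\Spec\cR$ over a regular local ring $S$. Let $\Spec\cR'$ be the scheme-theoretic image.

If $\Rfl$ has no $p$-torsion, then a criterion of Eisenbud, Herrmann and Vogel \cite{EHV77} forces $\cR'$ to be flat over $S$. By Hartshorne's theorem \cite{Har62}, $\Spec\cR'$ then stays connected when a subset of codimension $2$ is removed from $\Spec S$. On the other hand, two models of $\barrho$ make $\cC$ disconnected. We show that the images of its pieces can meet only over a subset of codimension at least $2$, which is a contradiction.

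\smallskip
\noindent\textbf{Plan of the paper.}
In Section 1, we review Kisin modules and their moduli, with a variable polynomial. In Section 2, we prove that $\cC$ is flat over $S$. In Section 3, we prove uniqueness of Kisin modules away from codimension $2$. In Section 4, we prove the criterion for any height, and in Section 5 we apply it to flat deformation rings.

\smallskip
\noindent\textbf{Notations.}
Throughout, $p>2$. Let $f=[k:\F_p]$, let $E(u)\in W(k)[u]$ be the Eisenstein polynomial of the chosen uniformizer, and let $\varpi$ be a uniformizer of $\cO$. We fix $h\ge1$ and put $n=eh$. Let $\fS=W(k)[\![u]\!]$, with the Frobenius $\varphi$ such that $\varphi(u)=u^p$.

Until Section 5, we assume that $\cO$ contains all conjugates of $\cO_K$. For a complete local $\cO$-algebra $A$, let
\[
\fS_A=(W(k)\otimes_{\Z_p}A)[\![u]\!]=\prod_{s\in\Z/f}A[\![u]\!].
\]
Here $\varphi$ is $A$-linear and maps the factor $s-1$ to the factor $s$. The $s$-th component of $E(u)^h$ factors as $\prod_{i=1}^n(u-\pi_{s,i})$ with $\pi_{s,i}\in\varpi\cO$. Put
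\[
S=\cO[\![\alpha_{s,i}: s\in\Z/f,\ 1\le i\le n]\!],\qquad
P_s=\prod_{i=1}^n(u-\alpha_{s,i}),\qquad P=(P_s)_s\in\fS_S .
\]
Let $\fb\subset S$ be generated by the elements $\alpha_{s,i}-\pi_{s,i}$. Then $S/\fb=\cO$, and $P\equiv E(u)^h$ modulo $\fb$. A \emph{test ring} is a local ring of finite cardinality with a local homomorphism from $S$. Over a test ring, $P$ divides a power of $u$.

\section{Kisin modules for a variable polynomial}

In this section, we collect the standard facts on Kisin modules and their moduli, with $P$ in place of $E(u)^h$.

\subsection{Lattices}
Let $A$ be a test ring. Fontaine \cite[A.1.2]{Fon90} gives a covariant exact equivalence $T\mapsto M(T)$ from finite $A$-modules with continuous $G_\infty$-action to \'etale $\varphi$-modules over $\fS_A[1/u]$. It commutes with extension of coefficients, and $T$ is free if and only if $M(T)$ is free.

\begin{defn}
A \textnormal{\textbf{lattice}} in an \'etale $\varphi$-module $M$ is a finitely generated $\fS_A$-submodule $\fM$ such that $\fM[1/u]=M$ and $P\fM\subset\varphi^*\fM\subset\fM$. Here $\varphi^*\fM$ is identified with the span of $\varphi(\fM)$.
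\end{defn}

A lattice need not be free over $\fS_A$, although it is free when $A$ is a field.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item Sums and direct sums of lattices are lattices. A lattice in $M$ induces a lattice in every \'etale submodule and quotient of $M$, and in every extension of coefficients of $M$.
\item $M$ has finitely many lattices. If $A$ is a field and $n<p-1$, it has at most one.
\item Let $M$ be free, and choose a composition series $(I_j)$ of ideals of $A$. Suppose a lattice $\fM$ induces the same lattice $\fN$ in all the quotients $I_jM/I_{j+1}M\simeq M/\fm_AM$. Then $\fM$ is free, with basis any lift to $\fM$ of a basis of $\fN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the exactness of $\varphi^*$.

For (2), suppose $P\mid u^r$. Let $\fM,\fM'$ be lattices, and let $N\ge0$ be minimal with $u^N\fM'\subset\fM$. The ring $\fS_A$ is free over $\varphi(\fS_A)$ on $1,u,\dots,u^{p-1}$, so $pN$ is the corresponding minimal exponent for $\varphi^*\fM'$ and $\varphi^*\fM$. But $u^{N+r}\varphi^*\fM'\subset u^r\fM\subset\varphi^*\fM$. Hence $(p-1)N\le r$. This gives both claims, since we can take $r=n$ over a field.

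For (3), the lifts form a basis of $M$. Their span lies in $\fM$ and has the same graded pieces.
\end{proof}

Let $V$ be a complete discrete valuation ring with finite residue field and uniformizer $t$, with a local homomorphism $S\to V$. For a representation $T$ of $G_\infty$ on a finite free $V$-module, put $M(T)=\varprojlim M(T/t^jT)$. A \emph{free lattice} in $M(T)$ means the limit of a compatible system of free lattices in the $M(T/t^jT)$. The next lemma is a variant of the limit arguments in \cite{Liu07,Hel12}.

\begin{lemma}\label{limit}
If each $M(T/t^jT)$ has a lattice, then $M=M(T)$ has a free lattice.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1) and (2), we can choose lattices in the $M/t^jM$ so that each is the image of the next. Let $\fM\subset M$ be their limit. The image $\fN_j$ of $t^{-j}(\fM\cap t^jM)$ in $M/tM$ is a lattice, and $\fN_j\subset\fN_{j+1}$. So $\fN_j$ is constant for $j\ge j_0$. The image of $t^{-j_0}(\fM\cap t^{j_0}M)$ in each $M/t^jM$ is then a lattice, which is free by Lemma \ref{basic}(3).
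\end{proof}

\subsection{Deformation rings and moduli of lattices}
Until Section 5, we fix $\barrho:G_\infty\to\GL_d(\F)$ such that $M(\barrho)$ has a lattice.

In the profinite universal lifting $S$-algebra of $\barrho$, consider the open ideals $I$ such that the \'etale $\varphi$-module of the universal lifting modulo $I$ has a lattice. By Lemma \ref{basic}(1), this set of ideals is stable under finite intersections and under enlargement. Let $\cR$ be the limit of the corresponding quotients. It represents the liftings whose \'etale $\varphi$-module has a lattice.

The ring $R:=\cR/\fb\cR$ is Kim's ring of liftings of height $\le h$, up to a Tate twist in the normalization. (Kim uses $\fS$-lattices, but the $A$-span of an $\fS$-lattice is again a lattice.) It is noetherian \cite{Kim11}. Hence the maximal ideal of the profinite ring $\cR$ is finitely generated, and $\cR$ is a complete noetherian local ring.

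There is a projective morphism
\[
\Theta:\cC\to\Spec\cR
\]
whose points over a local homomorphism from $\cR$ to a test ring $A$ are the free lattices in $M(\rho_A)$, where $\rho_A$ is the induced lifting. This is Kisin's construction (\cite[\S2.1]{Kis09}, \cite[\S\S1.3--1.5]{Kis08}), which uses only that $P$ divides a power of $u$ over each $\cR/\fm_{\cR}^j$. Namely, the projective lattices form a bounded closed subscheme of an affine Grassmannian over $\cR/\fm_{\cR}^j$, and the determinant line bundle algebraizes the resulting formal scheme. We put $C=\cC\otimes_S\cO$.

\begin{prop}[{cf. \cite{Hel12,Kis08}}]\label{generic}
The morphism $C\to\Spec R$ is surjective, and it is an isomorphism after inverting $p$.
\end{prop}

\begin{proof}
The image is closed and contains the closed point. It contains each prime $\fq$ with $\dim R/\fq=1$, by Lemma \ref{limit} for the normalization of $R/\fq$. So it is all of $\Spec R$.

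By \cite[Prop. 1.6.4]{Kis08}, $C[1/p]\to\Spec R[1/p]$ is a closed immersion, and a point with values in a finite $\Qp$-algebra $B$ factors through it if and only if the induced $p$-adic representation has height $\le h$. The image of $R$ in $B$ is finite flat over $\cO$. So this condition always holds, by Lemma \ref{limit} with $V=\cO$. Since $R[1/p]$ is Jacobson with residue fields finite over $\Qp$, the ideal of the immersion is zero.
\end{proof}

\begin{lemma}\label{disconnected}
If $M(\barrho)$ has more than one lattice, then $\cC$ is disconnected.
\end{lemma}

\begin{proof}
Taking a sum, we find lattices $\fM\subsetneq\fM'$. They have different volumes, so they lie on different connected components of the affine Grassmannian. Thus the closed fibre of $\Theta$ is disconnected. Since $\Theta$ is proper and $\cR$ is complete, so is $\cC$.
\end{proof}

\section{Flatness of the moduli of lattices}

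In this section, we show that $\cC$ is flat over $S$, by bounding the Hilbert polynomial of the special fibre of its local model.

For a ring $B$ and a monic polynomial $F\in B[u]$, let $Q^m(F)$ be the projective $B$-scheme of $u$-equivariant quotients of $(B[u]/F)^d$ which are locally free of rank $m$. Let $\cL$ be the determinant of the universal quotient. All Hilbert polynomials $H(\cdot)$ are taken with respect to $\cL$, and we compare them at large arguments.

\subsection{Schubert varieties}
Let $\kappa=\overline{\F}$, and let $\Quot$ be the scheme of length $m$ quotients of the $\kappa[u]$-module $\kappa[u]^d$. The space $\cW=\bigwedge_\kappa^m(\kappa[u]^d)$ is graded by the degree in $u$. Its elements give sections of $\cL$, and these generate $\cL$. Define operators $\sigma_r$ on $\cW$ by
\[
\chi(y):=\textstyle\bigwedge^m(y-u)=\displaystyle\sum_{r=0}^m(-1)^r\sigma_r\,y^{m-r}.
\]
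These are the shuffle operators of \cite{MWY21}. They commute, and $\sigma_r$ raises degrees by $r$. On sections of $\cL$, the operator $\chi(y)$ becomes multiplication by the characteristic polynomial of $u$ on the universal quotient. So we also regard the $\sigma_r$ as functions on $\Quot$.

For a partition $\lambda=(\lambda_1,\dots,\lambda_d)$ of $m$, let $X_\lambda\subset\Quot$ be the reduced closure of the set of quotients isomorphic to $\bigoplus_j\kappa[u]/u^{\lambda_j}$. It is an affine Schubert variety. The subscheme $\sigma_1=\dots=\sigma_m=0$ of $\Quot$ is reduced, since the bases of its universal quotient form an open subscheme of the product of the nilpotent cone with an affine space. So this subscheme is $X_{(m,0,\dots,0)}$.

We use the following known facts. Here $\lambda'$ is the conjugate partition.

\begin{thm}[{\cite{Lit98,FL06,LLT96}}]\label{schubert}
The map $\cW\to H^0(X_\lambda,\cL)$ is surjective, and its target has dimension $\prod_i\binom d{\lambda_i'}$. As a subscheme of $X_{(m,0,\dots,0)}$, the variety $X_\lambda$ is cut out by the sections of $\cL$ which vanish on it.
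\end{thm}

\begin{proof}
The case $d=1$ is trivial. Littelmann's standard monomial theory \cite{Lit98} holds for Kac--Moody Schubert varieties in any characteristic. It identifies $H^0(X_\lambda,\cL)$ with the dual of a level one Demazure module for $\widehat{\mathfrak{sl}}_d$, whose $\Z$-form is a direct summand of that of the basic representation. It also shows that the sections of $\cL^r$ vanishing on a Schubert subvariety are spanned by standard monomials with a factor vanishing there. This gives the last claim.

The dimension of the Demazure module is computed in \cite{FL06}. Finally, the $\Z$-form of the basic representation is a direct summand of the Fock space, because it has a unitriangular basis \cite[\S6]{LLT96}. So the Pl\"ucker coordinates span $H^0(X_\lambda,\cL)$.
\end{proof}

\subsection{The local model}
Let $\Sigma=\{c\in\Z_{\ge0}^n:\sum_i c_i=m\}$. If all $c_i\le d$, put $X_c=X_\lambda$, where $\lambda_j=\#\{i:c_i\ge j\}$, and let $H_c$ be the Hilbert polynomial of the product of Grassmannians $\prod_i\mathrm{Gr}(c_i,d)$. It does not depend on the base field. If some $c_i>d$, put $X_c=\emptyset$ and $H_c=0$.

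If $F$ has $n$ distinct roots in a field, then $Q^m(F)$ is the disjoint union of these products of Grassmannians. The index $c$ records the multiplicities of the eigenvalues of $u$.

Fix distinct $\tau_1,\dots,\tau_n\in\kappa$, and let $F_z=\prod_i(u-z\tau_i)$. By the Smith normal form, a general point of $X_c$ is the value at $z=0$ of the family of quotients with kernels
\begin{equation}\label{family}
\gamma\cdot\mathrm{diag}\Big(\prod_{i:\,c_i\ge j}(u-z\tau_i)\Big)_{1\le j\le d}\cdot\kappa[u]^d,
\qquad\gamma\in\GL_d(\kappa[u]).
\end{equation}
For $z\ne0$, this quotient lies on the component of $Q^m(F_z)$ indexed by $c$. So $X_c$ lies in the flat limit of these components, and $H(X_c)\le H_c$.

\begin{prop}\label{quot}
The scheme $Q^m(P_s)$ is flat over $S$.
\end{prop}

\begin{proof}
Let $Q_0=Q^m(u^n)$ be the geometric closed fibre. The generic fibre has Hilbert polynomial $\sum_cH_c$. It suffices to show that $H(Q_0)\le\sum_cH_c$. Indeed, each graded piece of large degree of the homogeneous coordinate ring is then generated by as many elements as its rank over the local domain $S$, so it is free.

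Let $\mathcal K_c\subset\cW$ be the space of elements vanishing on $X_c$. It contains $\sigma_r\cW$ for all $r\ge1$. So by Theorem \ref{schubert}, it cuts out $X_c$ as a subscheme of $Q_0$.

Take the order and the functions $\bar g_c$ from the following lemma. Let $J_c$ (resp. $J_c^+$) be the ideal sheaf on $Q_0$ generated by the $\bar g_{c'}$ with $c'\ge c$ (resp. $c'>c$). By part (1) of the lemma, these ideals filter the whole of $\cO_{Q_0}$. By part (2), $J_c/J_c^+$ is a quotient of $\cO_{X_c}$. Hence $H(Q_0)\le\sum_cH(X_c)\le\sum_cH_c$.
\end{proof}

\begin{lemma}\label{count}
Let $W_0=\bigwedge^m((\kappa[u]/u^n)^d)$. There exist a total order on $\Sigma$ and polynomials $\bar g_c$ in $\sigma_1,\dots,\sigma_m$ such that
\begin{enumerate}
\item $W_0=\sum_c\bar g_cW_0$;
\item the image of $\bar g_c\mathcal K_c$ in $W_0$ lies in $\sum_{c'>c}\bar g_{c'}W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
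We pass to leading terms from a semisimple situation, in the manner of Garsia and Procesi \cite{GP92}. Let $W=\bigwedge^m((\kappa[u]/F_1)^d)$, with the filtration by degree induced from $\cW$. Reduction modulo $F_1$ lowers the degree of $u^a$ for $a\ge n$, so $\gr W=W_0$.

Let $\mathcal A$ be the set of $d\times n$ matrices with entries in $\{0,1\}$ and exactly $m$ ones. For $A\in\mathcal A$, let $c(A)\in\Sigma$ be the vector of column sums, and let $\nu(A)=\sum_j\binom{r_j}2$, where the $r_j$ are the row sums. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. The elements $\bigwedge_{A_{ji}=1}u^{i-1}\mathbf e_j$ form a basis of $W_0$, with degrees
\begin{equation}\label{deg0}
\nu(A)+\sum_{i<i'}\#\{j:A_{ji}=0,\ A_{ji'}=1\}.
\end{equation}

Let $\varepsilon_i\in\kappa[u]/F_1$ be the idempotent at $\tau_i$. The elements $\varepsilon_A=\bigwedge_{A_{ji}=1}\varepsilon_i\mathbf e_j$ form a basis of $W$. So $W=\bigoplus_cW_c$, where $W_c$ is spanned by the $\varepsilon_A$ with $c(A)=c$. The space $W_c$ has dimension $\prod_i\binom d{c_i}$, and $\chi(y)$ acts on it by $\prod_i(y-\tau_i)^{c_i}$. For $x\in\Z$, put $\ell(x)=\max(x,-x-1)$.

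\smallskip
\textbf{Step 1: the operators $g_c$.}
Order the pairs $(a,i)$, with $a\ge1$ and $1\le i\le n$, first by increasing $a$ and then by decreasing $i$. The diagram of $c$ is $\{(a,i):a\le c_i\}$. Say that $c'<c$ if the first pair at which the two diagrams differ belongs to the diagram of $c'$.

Given $c$ and $i$, define $b=b(c,i)\in\Z_{\ge0}^n$ by
\[
b_i=c_i+1,\qquad b_{i'}=\min(c_{i'},c_i)\ \ (i'<i),\qquad b_{i'}=\min(c_{i'},c_i+1)\ \ (i'>i).
\]
The diagram of $b$ consists of $(c_i+1,i)$ together with all earlier pairs in the diagram of $c$. So if $c'<c$, then $c'\ge b(c,i)$ componentwise for some $i$.

Let $g_{c,i}$ be the coefficient of $y^{-1}$ in the expansion of $\chi(y)/\prod_{i'}(y-\tau_{i'})^{b_{i'}}$ at $y=\infty$. It is a linear combination of the $\sigma_r$ with $r\le m+1-\sum b_{i'}$. If $c'\ge b$ componentwise, this rational function is a polynomial on $W_{c'}$, so $g_{c,i}$ kills $W_{c'}$. On $W_c$ it has exactly one finite pole, which is simple, so $g_{c,i}$ acts by a nonzero scalar.

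Thus $g_c:=\prod_ig_{c,i}$ is invertible on $W_c$ and kills $W_{c'}$ for all $c'<c$. Adding up the bounds on $r$, we see that $g_c$ raises degrees by at most
\[
D(c)=\sum_{i<i'}\ell(c_i-c_{i'}).
\]
Let $\bar g_c$ be its homogeneous part of degree $D(c)$.

\smallskip
\textbf{Step 2: a triangular basis.}
Let $A\in\mathcal A$. For each row $j$, order the columns by decreasing value of $\sum_{j'\ge j}A_{j'i}$, breaking ties by increasing $i$. Call this order $\prec_j$, and put
\[
w_A=\bigwedge_{A_{ji}=1}\Big(\prod_{i'\prec_ji}(u-\tau_{i'})\Big)\mathbf e_j .
\]
The coefficient of $\varepsilon_A$ in $w_A$ is nonzero. Suppose that $\varepsilon_{A'}$ also occurs, with $A'\ne A$ and $c(A')=c(A)$. Let $j$ be the first row where $A'$ and $A$ differ. Then the two matrices define the same orders $\prec_1,\dots,\prec_j$, and the sum of the $\prec_j$-positions of the ones in row $j$ is larger for $A'$ than for $A$.

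Order the matrices lexicographically by these sums. By triangularity, the $w_A$ with $c(A)=c$ project to a basis of $W_c$. Put $\xi_A=g_{c(A)}w_A$. By Step 1, the $\xi_A$ with $c(A)\ge c$ form a basis of $\bigoplus_{c'\ge c}W_{c'}$, for every $c$.

\smallskip
\textbf{Step 3: counting degrees.}
Fix $i<i'$, and put $x_j=\sum_{j'\ge j}(A_{j'i}-A_{j'i'})$. Then $x_1=c_i(A)-c_{i'}(A)$ and $x_{d+1}=0$, and $i\prec_ji'$ if and only if $x_j\ge0$. The pair $(i,i')$ contributes to $\deg w_A-\nu(A)$ the number of rows $j$ in which the $\prec_j$-earlier column has entry $0$ and the other has entry $1$. These are exactly the rows with $\ell(x_{j+1})=\ell(x_j)+1$.

The same pair contributes $\ell(x_1)$ to $D(c(A))$. By telescoping, its total contribution to $N_A:=D(c(A))+\deg w_A$ is
\[
\#\{j:\ell(x_j)=\ell(x_{j+1})+1\}.
\]
Now fix $j$ as well. Exchanging $A_{ji}$ and $A_{ji'}$ is an involution on the matrices with $A_{ji}\ne A_{ji'}$, and it preserves $x_{j+1}$. For any $x\in\Z$, exactly one of $\ell(x+1)$, $\ell(x-1)$ equals $\ell(x)+1$. So exactly one matrix in each orbit is counted here, just as in \eqref{deg0}. Therefore
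\[
\sum_AN_A=\sum_NN\cdot\dim\gr_NW .
\]
The $\xi_A$ form a basis of $W$ with $\xi_A\in\Fil_{N_A}W$, so $\#\{A:N_A\le N\}\le\dim\Fil_NW$ for all $N$. The displayed equality forces equality for all $N$. Hence the classes $\bar\xi_A\in\gr_{N_A}W$ form a basis of $W_0$. Since $\bar\xi_A\in\bar g_{c(A)}W_0$, this proves (1).

\smallskip
\textbf{Step 4: proof of (2).}
Let $w=\sum_{a\le N}w_a$ lie in the kernel of $\cW\to W\to W_c$, with $w_a$ of degree $a$. Then $w$ vanishes on the component of $Q^m(F_1)$ indexed by $c$. Rescaling $u$, we see that $\sum_az^{N-a}w_a$ vanishes on the family \eqref{family}. Setting $z=0$ gives $w_N\in\mathcal K_c$. These leading terms span a subspace of codimension $\dim W_c$ in $\cW$. So they span $\mathcal K_c$, by Theorem \ref{schubert}.

For such $w$, the image of $g_cw$ in $W$ lies in $\Fil_{N+D(c)}W$ and in $\bigoplus_{c'>c}W_{c'}$. By Steps 2 and 3, it is a combination of the $\xi_A$ with $c(A)>c$ and $N_A\le N+D(c)$. Its class in $\gr_{N+D(c)}W$ is the image of $\bar g_cw_N$, and (2) follows.
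\end{proof}

The passage from the local model to $\cC$ is the usual one (cf. \cite[\S2.2]{Kis09}, \cite{PR09}).

\begin{prop}\label{flat}
The scheme $\cC$ is flat over $S$, so $C$ is flat over $\cO$. If $h=1$, then $C$ is reduced.
\end{prop}

\begin{proof}
Let $x$ be a closed point of $\cC$. We work with test rings having the same residue field as $x$. Let $\mathcal D$ be the functor of triples $(\rho,\fM,\beta)$, where $(\rho,\fM)$ lifts $x$, and $\beta$ is a basis of $\fM/P\fM$ lifting a fixed one. It is represented by a power series ring over $\widehat\cO_{\cC,x}$.

The map $\varphi^*\fM\to\fM$ is injective modulo $\fm_A$, so its cokernel is $A$-free. Using $\beta$, this cokernel defines a map from $\mathcal D$ to a formal completion of $Q=\prod_sQ^{m_s}(P_s)$, for suitable $m_s$. We claim that this map is formally smooth.

Let $A\to A'$ be surjective. Suppose given a triple over $A'$ and a lift to $A$ of its cokernel. Lift $\beta$ to a basis $\tilde\beta$ of $\fM$. The kernel $\Lambda$ of the map from $\fS_A^d$ to the lifted cokernel is $A$-flat and reduces to $\varphi^*\fM$, so it is free of rank $d$. Lift $\varphi(\tilde\beta)$ to a basis of $\Lambda$. This defines a Frobenius on $\fS_A^d$, making it a lattice in a free \'etale $\varphi$-module. The associated representation lifts $\rho$, once we lift the basis of $\rho$. This proves the claim.

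So $\cC$ and $Q$ have the same complete local rings, up to adjoining variables and unramified extension of $\cO$. Flatness now follows from Proposition \ref{quot}. If $h=1$, then $Q\otimes_S\cO$ is flat with smooth generic fibre. So it is reduced, and by excellence so are its complete local rings.
\end{proof}

\section{Uniqueness of lattices away from codimension two}

In this section, we show that a lattice over a discrete valuation ring is unique, unless the roots of $P$ satisfy two independent equations. For $P=E(u)^h$ and $V=\cO$, this is Kisin's full faithfulness theorem \cite[Prop. 2.1.12]{Kis06}.

For $s\in\Z/f$ and $I\subset\{1,\dots,n\}$ with $\#I\in\{p-1,p\}$, put
\[
\fa_{s,I}=\Big(\sum_{i\in I}\alpha_{s,i},\ \sum_{\substack{i,i'\in I\\ i<i'}}\alpha_{s,i}\alpha_{s,i'}\Big)\subset S,
\qquad\text{and let}\quad \fa=\prod_{s,I}\fa_{s,I}.
\]
Since $p>2$, we have $\#I\ge2$. The quotient of $S$ by the first generator is a domain, in which the second generator is nonzero. So each $\fa_{s,I}$ has height $2$. When $n\ge p-1$, the ideal $\fa$ is therefore proper and of height $2$.

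\begin{prop}\label{unique}
Let $S\to V$ and $T$ be as in Lemma \ref{limit}, where $V$ has characteristic $0$ or $p$. If $\fa V\ne0$, then $M(T)$ has at most one free lattice.
\end{prop}

\begin{proof}
Let $\cE$ be the $t$-adic completion of $V[\![u]\!][1/u]$. Choose bases of two free lattices, and let $\Phi_s,\Phi_s'$ be the matrices of Frobenius. The matrices $Y_s\in\GL_d(\cE)$ of the change of basis satisfy $Y_s\Phi_s=\Phi_s'\varphi(Y_{s-1})$. Hence
\[
P_s\,\varphi(Y_{s-1})=(P_s\Phi_s'^{-1})\,Y_s\,\Phi_s ,
\]
and the outer factors on the right have entries in $V[\![u]\!]$. Let $N_s\subset\cE$ be the $V[\![u]\!]$-span of $1$ and the entries of $Y_s$. The following lemma shows that $N_s=V[\![u]\!]$. So one lattice is contained in the other, and we conclude by symmetry.
\end{proof}

\begin{lemma}
Let $N_s\subset\cE$, for $s\in\Z/f$, be finitely generated $V[\![u]\!]$-submodules containing $1$, such that $P_s\varphi(N_{s-1})\subset N_s$. If $\fa V\ne0$, then $N_s=V[\![u]\!]$ for all $s$.
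\end{lemma}

\begin{proof}
We first bound denominators, following Fontaine \cite[B.1]{Fon90}. Let $\F'=V/tV$. The image of $N_s$ in $\cE/t\cE=\F'(\!(u)\!)$ is $u^{-a_s}\F'[\![u]\!]$ for some $a_s\ge0$. Since $P_s\equiv u^n$ modulo $t$, we have $pa_{s-1}-n\le a_s$. So $a_s\le n/(p-1)$ for all $s$.

For each $j$, the modules $t^{-j}N_s\cap\cE$ satisfy the same hypotheses, and hence the same bound. Let $\widetilde N_s=N_s[1/t]\cap\cE$ be their union. Then $\widetilde N_s/t\widetilde N_s$ is a bounded $\F'[\![u]\!]$-submodule of $\F'(\!(u)\!)$, so it is cyclic. Since $\widetilde N_s$ is $t$-adically separated and $V[\![u]\!]$ is $t$-adically complete, $\widetilde N_s$ is cyclic too. It contains $1$, so by Weierstrass preparation $\widetilde N_s=q_s^{-1}V[\![u]\!]$ for a distinguished polynomial $q_s$. The hypothesis becomes
\begin{equation}\label{divides}
q_{s-1}(u^p)\ \text{ divides }\ P_s(u)\,q_s(u)\quad\text{in }V[u].
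\end{equation}

Suppose that some $q_s$ has a nonzero root. Among the roots of all the $q_s$, choose one of largest absolute value, say a root $\delta$ of $q_{s-1}$. The roots of $u^p-\delta$ have absolute value $|\delta|^{1/p}>|\delta|$, so they are not roots of $q_s$. By \eqref{divides}, $u^p-\delta$ divides $P_s$.

Suppose next that all the $q_s$ are powers of $u$, not all equal to $1$. Choose $s$ such that $\deg q_{s-1}$ is maximal. By \eqref{divides}, $u^{p-1}$ divides $P_s$.

In either case, there is a set $I$ such that the image of $\prod_{i\in I}(u-\alpha_{s,i})$ in $V[u]$ is $u^p-\delta$ or $u^{p-1}$. As $p>2$, the two coefficients following the leading one vanish. So $\fa_{s,I}V=0$, contrary to our assumption. Thus all $q_s$ are equal to $1$.
\end{proof}

\section{Main result: the torsion criterion in any height}

In this section, we combine Sections 2 and 3. Let $\cR'$ be the image of $\cR$ in $H^0(\cC,\cO_\cC)$, so that $\Theta:\cC\to\Spec\cR'$ is surjective.

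\begin{prop}\label{spread}
If $R$ is $p$-torsion free, then $\cR'$ is flat over $S$.
\end{prop}

\begin{proof}
Consider the maps
\[
R=\cR/\fb\cR\twoheadrightarrow\cR'/\fb\cR'\to H^0(C,\cO_C).
\]
By Proposition \ref{generic}, the kernel of the composite is $p$-power torsion, so it is zero. Hence $\cR'/\fb\cR'=R$.

Let $\fq$ be a prime of $\cR'$ which contains $\fb$ but not $p$. By Proposition \ref{generic}, the fibre of $\Theta$ over $\fq$ is the spectrum of the residue field of $\fq$. Since $\Theta$ is proper, it is finite over $\Spec\cR'_\fq$, and it is a closed immersion there by Nakayama's lemma. By the definition of $\cR'$, it is then an isomorphism over $\Spec\cR'_\fq$. So $\cR'_\fq$ is flat over $S$, by Proposition \ref{flat}. In particular, the elements $\alpha_{s,i}-\pi_{s,i}$ form a regular sequence in $\cR'_\fq$.

We now use the argument of \cite{EHV77}. These elements define a surjection
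\[
R[Z_{s,i}]\twoheadrightarrow\bigoplus_{j\ge0}\fb^j\cR'/\fb^{j+1}\cR'
\]
from a polynomial ring. By the previous paragraph, it is an isomorphism at every prime of $R[1/p]$. So its kernel is $p$-power torsion, and hence zero. Thus the sequence is quasi-regular in $\cR'$, and so it is regular \cite[Thm. 16.3]{Mat86}.

Also, $\varpi$ is a nonzerodivisor on $R=\cR'/\fb\cR'$. So a regular system of parameters of $S$ is a regular sequence in $\cR'$. This gives $\mathrm{Tor}_1^S(\F,\cR')=0$, and $\cR'$ is flat by the local criterion \cite[Thm. 22.3]{Mat86}.
\end{proof}

\begin{thm}\label{height}
The following are equivalent.
\begin{enumerate}
\item $M(\barrho)$ has a unique lattice.
\item $C\to\Spec R$ is an isomorphism.
\item The scheme-theoretic image of $C$ is $\Spec R$.
\item $R$ is $p$-torsion free.
\end{enumerate}
If $h=1$, they are also equivalent to $R$ being reduced.
\end{thm}

\begin{proof}
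$(1)\Rightarrow(2)$. Let $\fN$ be the unique lattice. A lattice in $M(\barrho)^{\oplus r}$ meets each summand in $\fN$ and projects onto $\fN$, so it equals $\fN^{\oplus r}$. Thus uniqueness persists after any finite extension of $\F$.

Let $R\to A$ be a local homomorphism to a test ring. Then $M(\rho_A)$ has a lattice, and every such lattice is free by Lemma \ref{basic}(3). Two of them have the same graded pieces as their sum, so they are equal. Hence each such $A$-point of $R$ lifts uniquely to $C$. So $C$ is finite over $R$ with one closed point, and its ring represents the same functor as $R$.

$(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ holds because $C$ is flat over $\cO$.

$(4)\Rightarrow(1)$. Suppose that $R$ is $p$-torsion free, and that $M(\barrho)$ has two lattices. Then $n\ge p-1$ by Lemma \ref{basic}(2). So $\fa$ has height $2$ in the regular local ring $S$, and it contains a regular sequence of length $2$. This sequence stays regular in $\cR'$, by Proposition \ref{spread}. Let
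\[
U=\Spec\cR'\smallsetminus\Spec(\cR'/\fa\cR').
\]
Then $H^0(U,\cO_U)=\cR'$ is a local ring, so $U$ is connected \cite{Har62}.

By Lemma \ref{disconnected}, we can write $\cC=\cC_1\sqcup\cC_2$ with both parts open and nonempty. The closed sets $\Theta(\cC_1)$ and $\Theta(\cC_2)$ cover $\Spec\cR'$. Each $\cC_i$ is flat over $S$, so it has a point over the generic point of $\Spec S$. Hence both closed sets meet $U$. Since $U$ is connected, their intersection meets $U$.

A nonempty locally closed subset of the punctured spectrum of a noetherian local ring contains a prime of dimension $1$. So we can choose
\[
\fq\in\Theta(\cC_1)\cap\Theta(\cC_2)\cap U,\qquad\dim\cR'/\fq=1 .
\]
The fraction field of $\cR'/\fq$ is a local field. Choose a finite extension of it over which the fibres of $\cC_1$ and $\cC_2$ both have a point, and let $V$ be its ring of integers. By properness, these points extend to $V$-points of $\cC_1$ and $\cC_2$ over the same local homomorphism $\cR\to V$. They give two distinct free lattices in $M(\rho_V)$. But $\fa V\ne0$ since $\fq\in U$. This contradicts Proposition \ref{unique}.

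Finally, let $h=1$. Then (2) implies that $R$ is reduced, by Proposition \ref{flat}. Conversely, if $R$ is reduced, then (3) holds because $C\to\Spec R$ is surjective.
\end{proof}

\section{Application to flat deformation rings}

We now return to a flat representation $\barrho:G_K\to\GL_d(\F)$, and we take $h=1$. We need the classification of finite flat group schemes.

\begin{thm}[{\cite[Thm. 2.3.5]{Kis06}, \cite[\S1.1]{Kis09}, \cite[Thm. 3.4.3]{Bre02}}]\label{classification}
Restriction to $G_\infty$ is an equivalence from the category of flat $G_K$-modules of $p$-power order to the category of finite $\Z_p[G_\infty]$-modules $T$ such that $M(T(-1))$ contains an $\fS$-lattice of height $\le1$. The finite flat models of $T$ correspond bijectively to these lattices.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First suppose that $\cO$ contains all conjugates of $\cO_K$. By Theorem \ref{classification}, $\Rfl$ is the ring $R$ attached to $\barrho(-1)|_{G_\infty}$, and $C$ is Kisin's scheme. The largest and the smallest $\fS$-lattices in $M(\barrho(-1))$ are stable under all automorphisms, and hence under $\F$. So $\barrho$ has a unique model if and only if there is a unique $\fS_\F$-lattice. The equivalence of (1)--(4) now follows from Theorem \ref{height}.

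For general $\cO$, the rings $\Rfl$ and $R^K$ commute with finite extension of $\cO$. Conditions (1), (2) and (4) are unaffected by such an extension, so they are equivalent. They imply (3), by faithfully flat descent. Conversely, (3) implies (2), because the $p$-torsion of $\Rfl$ is nilpotent by Propositions \ref{generic} and \ref{flat}.

Assume (2) and (3). Since $\Rfl[1/p]$ is Jacobson, the primes $\fq$ with $\Rfl/\fq$ finite flat over $\cO$ have intersection zero. By compactness, any open ideal contains a finite intersection $I$ of such primes. Put $B=\Rfl/I$. All finite quotients of the lifting over $B$ are flat, so it is the Tate module of a $p$-divisible group \cite[Prop. 2.3.1]{Ray74}. This proves (5).

Conversely, assume (5). Then each map $\Rfl\to\Rfl/\fm^j$ factors through a $p$-torsion free ring. So the $p$-torsion lies in $\bigcap_j\fm^j=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cases}}]
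(1) follows from Lemma \ref{basic}(2).

For (2), first let $e\ge p-1$. The trivial character has a lattice $\fM$ on which Frobenius is $u^e$ times a unit, and $u^{-1}\fM$ is a second lattice. Taking direct sums gives the case of trivial $\barrho$.

Next let $e\ge2p-2$, with $\barrho$ semisimple. By \'etale descent of the maximal and minimal models, uniqueness can be checked over the strict henselization of $\cO_K$. There the underlying $\F_p$-representation is a direct sum of characters with values in fields $\F_{p^r}$. By \cite[\S\S1.5, 3.4]{Ray74}, the $\F_{p^r}$-vector space schemes which are models of such a character correspond to the tuples of integers $(a_i)\in[0,e]^r$ with $\sum_i p^ia_i$ in a given class modulo $p^r-1$. There is a solution in $[0,p-1]^r$, and adding $(p-1,\dots,p-1)$ gives another.

For (3), a formally smooth ring is $p$-torsion free. So we may assume that there is a unique lattice $\fM$, and that $\cO$ is large. Then $\Spec\Rfl=C$. By the proof of Proposition \ref{flat}, we must decide when each $Q^{m_s}(P_s)\otimes_S\cO$ is smooth at the point given by the $s$-th component of $\fM/\varphi^*\fM$. Write this component as $\bigoplus_j\F[u]/u^{\lambda_j}$.

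If it is free over $\F[u]/u^e$, then near this point the scheme is the Weil restriction of a Grassmannian, so it is smooth. Otherwise $\lambda_1',\dots,\lambda_e'$ are not all equal, and they have two different rearrangements $c$. Use \eqref{family} with $\pi_{s,i}$ in place of $z\tau_i$, and with a lift of $\gamma$ modulo $P_s$. This shows that the point lies in the closures of two different components of the generic fibre, so it is not a smooth point.

It remains to give the example. Take $\F=\F_p$, and let $\fM$ be the free $k[\![u]\!]$-module of rank $2$ with
\[
\varphi(\mathbf e_1)=\mathbf e_1,\qquad\varphi(\mathbf e_2)=u\mathbf e_1+u^e\mathbf e_2 .
\]
Then $\fM/\varphi^*\fM\simeq k[u]/u^e$, and $\fM$ defines a flat $\barrho$ by Theorem \ref{classification}. Any lattice in $\fM[1/u]$ has a basis $u^a\mathbf e_1$, $u^{-b}(\mathbf e_2+y\mathbf e_1)$, with $a,b\in\Z$ and $y\in k(\!(u)\!)$. Its Frobenius matrix is
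\[
\Phi=\begin{pmatrix}u^{(p-1)a}&u^{-pb-a}z\\0&u^{e-(p-1)b}\end{pmatrix},\qquad z=u+y^p-u^ey .
\]
Both $\Phi$ and $u^e\Phi^{-1}$ are integral, so $a,b\ge0$ and $pb+a\le v_u(z)$. We have $v_u(z)=p\,v_u(y)$ if $v_u(y)\le0$, and $v_u(z)=1$ otherwise. Hence $b=0$, $a\le1$ and $y\in k[\![u]\!]$. If $a=1$, then the upper right entry of $\Phi$ is a unit, and $u^e\Phi^{-1}$ is not integral. So $a=0$, and $\fM$ is the only lattice.
\end{proof}

\end{document}
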